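\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bbK}{\mathbb K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\FMSF}{\mathsf{FMSF}}
\newcommand{\WMSF}{\mathsf{WMSF}}
\newcommand{\by}[1]{\overset{\ref{#1}}{\Longrightarrow}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\genus}{genus}
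\DeclareMathOperator{\VEL}{VEL}

\title[The dichotomy theorem for unimodular random maps]{A Short Proof of the
Dichotomy Theorem\\ for Unimodular Random Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Angel, Hutchcroft, Nachmias and Ray proved that, for an infinite planar
unimodular random map of finite expected degree, zero average curvature is
equivalent to each of sixteen other properties. We give a short proof of the
whole theorem. Its main steps are a Gauss--Bonnet computation for the
uniformizing metric and a pigeonhole argument for crossing paths. It uses no
circle packing, no result on the ends of spanning forests, and no classification
of the topology of unimodular maps.
\end{abstract}

\maketitle

\section{Introduction}

Every Riemann surface carries a complete conformal metric of constant curvature.
When the surface is compact, the Gauss--Bonnet formula says that the sign of this
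curvature can be found by counting the vertices, edges and faces of any map drawn
on it. On an infinite map there is in general nothing to count. If the map is
random and \emph{unimodular}, however, then vertices, edges and faces have
densities, and their alternating sum, multiplied by $2\pi$, is the
\textbf{average curvature} of the map.

Angel, Hutchcroft, Nachmias and Ray \cite{AHNR18} discovered that this one number
governs much of the large-scale behaviour of a planar map, from its conformal
type to the behaviour of random walk and percolation on it. Their theorem builds
on the work of He and Schramm \cite{HS95} and Benjamini and Schramm \cite{BS01},
and on their own study of triangulations \cite{AHNR16}. It needs no bound on the
degrees and allows loops, multiple edges, infinite faces and multiply-connected
surfaces. The purpose of this paper is to prove it, in the same generality, by a
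much shorter route.

\subsection{The Dichotomy Theorem}

We keep the numbering of \cite{AHNR18}. The terms are defined in the sections
where they are used.

\begin{mainthm}[\cite{AHNR18}]\label{thm:main}
Let $(M,\rho)$ be an ergodic unimodular random rooted map that is infinite and
planar, with $\E[\deg(\rho)]<\infty$. Its average curvature satisfies
$\bbK\le0$, and the following statements are equivalent.
\begin{enumerate}
\item $\bbK=0$.
\item $(M,\rho)$ is invariantly amenable.
\item Almost surely, all bounded degree subgraphs of $M$ are amenable.
\item Almost surely, all subtrees of $M$ are amenable.
\item Almost surely, all bounded degree subgraphs of $M$ are recurrent.
\item Almost surely, all subtrees of $M$ are recurrent.
\item Some sequence of finite planar maps has Benjamini--Schramm limit $(M,\rho)$.
\item Some sequence of finite maps $M_n$ with $\genus(M_n)/|V(M_n)|\to0$ has
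Benjamini--Schramm limit $(M,\rho)$.
\item Almost surely, the Riemann surface $\cR(M)$ is conformally $\C$ or $\C/\Z$.
\item Almost surely, all bounded harmonic functions on $M$ are constant.
\item Almost surely, all harmonic functions on $M$ with finite Dirichlet energy
are constant.
\item Almost surely, the free and wired uniform spanning forests of $M$ have the
same law.
\item Almost surely, the wired uniform spanning forest of $M$ is connected.
\item Almost surely, the traces of two independent random walks on $M$ have
infinite intersection.
\item Almost surely, the free and wired minimal spanning forests of $M$ have the
same law.
\item For each $p\in[0,1]$, Bernoulli$(p)$ bond percolation on $M$ almost surely
has at most one infinite cluster (so that $p_c=p_u$).
\item Almost surely, $M$ is vertex extremal length parabolic.
\end{enumerate}
\end{mainthm}

The proof consists of the following chains. Each label is the number of the
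statement giving the implication.
\begin{gather*}
(1)\overset{\ref{thm:GB}}{\Longleftrightarrow}(9)\by{prop:dyadic}(2)
\by{cor:BS}(7)\Longrightarrow(8)\by{prop:genus}(1),\\
(2)\text{ and }(9)\by{thm:VEL}(17)\by{prop:liouville}(10)\by{thm:BCG}(14)
\by{thm:USF}(13)\by{thm:USF}(12)\by{thm:USF}(11)\by{cor:close}(1),\\
(17)\by{prop:sub}(5)\by{prop:sub}(3)\by{prop:tree}(15),\qquad
(17)\by{prop:sub}(6)\by{prop:sub}(4)\by{prop:tree}(15),\\
(2)\by{thm:BK}(16)\by{thm:LPS}(15)\by{cor:close}(1).
\end{gather*}
The first line shows that (1), (2), (7), (8) and (9) are equivalent. The other
lines place each remaining item on a path from these back to (1). The inequality
$\bbK\le0$ is part of Theorem~\ref{thm:GB}.

\subsection{Comparison with earlier work}

The proof in \cite{AHNR18} is organized around the connectivity of the free
uniform spanning forest. This rests on the one-endedness of the wired forest
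\cite{H16}, together with a variant of Wilson's algorithm for infinite faces.
Item (17) comes from the circle packing theorem of \cite{BS01}, and item (9) from
couplings with Euclidean and hyperbolic Delaunay triangulations.
Multiply-connected maps require a classification of their topology, adapted from
\cite{BR17}. We use none of these, and we quote no result of \cite{AHNR18} or
\cite{AHNR16}. Our inputs, listed in Section~\ref{sec:inputs}, are textbook facts
and four general theorems that are also inputs to \cite{AHNR18}. Three arguments
account for most of the saving.

\emph{Gauss--Bonnet} (Theorem~\ref{thm:GB}). We transport the flux of the
logarithmic density of the uniformizing metric. This proves $\bbK\le0$ and
$(1)\Leftrightarrow(9)$ at once, whatever the topology. Formulas of this kind are
familiar for compact surface laminations \cite{Candel}, and one for unimodular
embeddings is proved in \cite[\S4]{AHNR18}. It is remarked in \cite[\S6]{AHNR18}
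that the integrability needed to apply it to the conformal embedding could be
checked only under a stronger moment assumption. We avoid this difficulty by
cutting out a disc around each vertex, after which Bieberbach's inequality bounds
every flux by a constant. See \cite{GR13} for an earlier parabolicity theorem
with bounded face degrees.

\emph{Crossing paths} (Theorem~\ref{thm:VEL}). An elementary lemma about measures
on an interval takes the place of circle packing and of the counting lemma of
\cite{BS01}. The idea of bounding vertex extremal length through the crossings
forced by planarity goes back to Biswal, Lee and Rao \cite{BLR}, and Lee
\cite{Lee} used discrete conformal metrics to prove recurrence of planar limits
without circle packing. Our argument needs no volume growth estimates.

\emph{Entropy} (Proposition~\ref{prop:liouville}). A non-constant bounded
harmonic function forces the transition probabilities along the walk to decay
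exponentially, as in \cite{KV83,BC12}. We observe that this makes the graph
vertex extremal length hyperbolic. Thus (10) follows from (17) without any
analysis of spanning forests.

The remaining arguments adapt known ideas, which we credit where they occur.
Other constructions of invariant spanning trees in planar graphs appear in
\cite{Timar,CGMT}; they concern treeability and soficity, and we do not need
them. We do not reprove the results of \cite{AHNR18} that lie outside
Theorem~\ref{thm:main}, such as soficity and the connectivity of the free forest
when $\bbK<0$.

\section{Unimodular Maps}

\subsection{Maps}

A \textbf{map} $M$ is a connected, locally finite graph $(V,E)$, possibly with
loops and multiple edges, with a cyclic ordering of the oriented edges leaving
each vertex. An oriented edge $e$ has a tail $e^-$, a reversal $-e$, and a face
$e^\ell$ on its left. We write $\tau e$ for the oriented edge that follows $e$
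along this face. Faces are thus the orbits of $\tau$, and the \textbf{degree} of
a face is the size of the orbit, which may be infinite. We identify $e$ with the
corner of $e^\ell$ at $e^-$. Filling the finite faces with discs and the infinite
faces with half-planes gives a surface, and $M$ is \textbf{planar} if this
surface is homeomorphic to an open subset of the sphere. The \textbf{curvature}
at a vertex is
\[
\kappa(v)=2\pi-\sum_{e^-=v}\Big(1-\frac{2}{\deg(e^\ell)}\Big)\pi .
\]
We write $B_r(v)$ for the graph ball of radius $r$ about $v$, and $\partial W$
for the set of edges with exactly one end in $W\subset V$. A graph is
\textbf{nonamenable} if $|\partial W|/|W|$ is bounded away from zero over finite
nonempty sets $W$, and \textbf{amenable} otherwise.

\subsection{Unimodularity and mass transport}

A random rooted map $(M,\rho)$, possibly carrying marks, is \textbf{unimodular}
if
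\[
\E\sum_{v}F(M,\rho,v)=\E\sum_vF(M,v,\rho)
\]
for every non-negative Borel function $F$ of doubly rooted (marked) maps. The
identity extends to signed $F$ when $\E\sum_v|F(M,\rho,v)|<\infty$. The map is
\textbf{ergodic} if events that do not depend on the root have probability $0$ or
$1$. It is the \textbf{Benjamini--Schramm limit} of a sequence of finite,
possibly random, maps if these maps, rooted at uniform vertices, converge to it
in law for the local topology. For random $M_n$, the limit in (8) may be taken in
probability.

From now on $(M,\rho)$ satisfies the hypotheses of Theorem~\ref{thm:main}. Its
\textbf{average curvature} is $\bbK=\E[\kappa(\rho)]$, so that
\begin{equation}\label{eq:K}
\frac{\bbK}{2\pi}=1-\frac12\E[\deg(\rho)]
+\E\sum_{e^-=\rho}\frac1{\deg(e^\ell)} .
\end{equation}

A marking is \textbf{equivariant} if its conditional law is a Borel function of
the (marked) map that makes no reference to the root. Adding such a marking
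preserves unimodularity. We use three standard facts from \cite{AL07}. A property
that holds almost surely at the root holds almost surely at every vertex. If $V$
is partitioned into finite sets in a unimodular way, then the root is uniformly
distributed in its set. Finally, if the law of $(M,\rho)$ is biased by
$\deg(\rho)$ and $X$ is simple random walk from $\rho$, then
$(M,X_k,X_{k+1},\dots)$ is stationary in $k$.

\subsection{Results used without proof}\label{sec:inputs}

From complex analysis we need the uniformization theorem and \textbf{Bieberbach's
inequality}: a univalent function $\phi$ on a disc of radius $r$ centred at $x$
has $|\phi''(x)/\phi'(x)|\le4/r$ \cite[Chapter 2]{Duren}.

From \cite[Chapters 2, 3 and 6]{LP} we need the following. A transient graph
carries a unit flow of finite energy to infinity, and a random infinite simple
path $\gamma$ from a fixed vertex with $\sum_e\P(e\in\gamma)^2<\infty$. A graph
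in which $|\partial W|/\sum_{v\in W}\deg(v)$ is bounded away from zero is
transient. A nonamenable graph has $p_c<1$.

We also use four theorems. In the first three, $G$ is an infinite, connected,
locally finite graph.

\begin{thm}[{\cite[Theorem 1]{BCG}}]\label{thm:BCG}
If $G$ is planar and its bounded harmonic functions are constant, then two
independent random walks on $G$, from any starting points, intersect almost
surely. By the Markov property, their traces then have infinite intersection.
\end{thm}

\begin{thm}[{\cite[\S\S5, 7, 9]{BLPS}}]\label{thm:USF}
If independent random walks on $G$ from any two vertices intersect almost surely,
then the wired uniform spanning forest is connected almost surely. If it is
connected almost surely, then it has the same law as the free forest. The two
laws agree if and only if all harmonic functions of finite Dirichlet energy are
constant.
\end{thm}

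\begin{thm}[{\cite[Proposition 3.6]{LPS}}]\label{thm:LPS}
The free and wired minimal spanning forests of $G$ have the same law if and only
if, for Lebesgue almost every $p$, Bernoulli$(p)$ percolation on $G$ almost
surely has at most one infinite cluster.
\end{thm}

\begin{thm}[Burton--Keane \cite{BK}, in the form of {\cite[\S\S6, 8]{AL07}}]
\label{thm:BK}
On an invariantly amenable unimodular random graph of finite expected degree,
for each $p$, Bernoulli$(p)$ percolation almost surely has at most one infinite
cluster.
\end{thm}

\section{Percolations and Invariant Amenability}

A \textbf{percolation} is a random set of edges $\omega$ such that
$(M,\rho,\omega)$ is unimodular. We write $K_\omega(v)$ for the cluster of $v$,
and call $\omega$ \textbf{finitary} if all its clusters are finite. Let
$c_\omega(v)$ be the number of edges of $M$ from $v$ to the complement of
$K_\omega(v)$. For finitary $\omega$ the root is uniform in its cluster, so
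\[
\E\bigg[\frac{|\partial K_\omega(\rho)|}{|K_\omega(\rho)|}\bigg]
=\E[c_\omega(\rho)].
\]
The map is \textbf{invariantly amenable} if the infimum of this quantity over
finitary percolations is zero.

\begin{lem}\label{lem:exhaust}
Finitary percolations $\omega_n$ satisfy $\E[c_{\omega_n}(\rho)]\to0$ if and only
if $\P(B_r(\rho)\subset K_{\omega_n}(\rho))\to1$ for every $r$.
\end{lem}

\begin{proof}
The `if' direction is dominated convergence. Conversely, if
$B_r(\rho)\not\subset K_\omega(\rho)$ then $c_\omega(v)>0$ for some
$v\in B_r(\rho)$. Let each $v$ with $c_\omega(v)>0$ and $|B_r(v)|\le N$ send unit
mass to every vertex of $B_r(v)$. This gives, for every $N$,
\[
\P\big(B_r(\rho)\not\subset K_\omega(\rho)\big)
\le\P\big(|B_{2r}(\rho)|>N\big)+N\,\E[c_\omega(\rho)].\qedhere
\]
\end{proof}

\begin{cor}[Theorem~\ref{thm:main}, (2) implies (7)]\label{cor:BS}
If $(M,\rho)$ is invariantly amenable, then it is a Benjamini--Schramm limit of
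finite planar maps.
\end{cor}

\begin{proof}
Take the maps induced on the clusters $K_{\omega_n}(\rho)$ of
Lemma~\ref{lem:exhaust}.
\end{proof}

The next lemma is the pruning argument of Benjamini, Lyons and Schramm
\cite{BLS}.

\begin{lem}\label{lem:prune}
Let $H$ be a percolation and $\eta>0$. Suppose that for every finitary $\omega$,
jointly unimodular with $H$, the expected number of edges of $H$ from $\rho$ to
the complement of $K_\omega(\rho)$ is at least $\eta$. Then $H$ has an
equivariant subgraph $H'$ of bounded degree that is nonempty with positive
probability and nonamenable whenever it is nonempty.
\end{lem}

\begin{proof}
Delete from $H$ the edges having an end of degree greater than $D$ in $M$, where
$D$ is so large that the expected number of deleted edges at $\rho$ is less than
$\eta/2$. Put $\eps=\eta/4$, and let $(k_j)$ take every positive integer value
infinitely often. In round $j$, call a vertex set $W$ of the current graph a
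\emph{candidate} if it is connected, has size $k_j$, and has fewer than
$\eps|W|$ boundary edges in that graph. Give the candidates independent uniform
labels, and remove each candidate whose label is smaller than that of every other
candidate meeting it. Let $H'$ be the graph that survives all rounds.

A candidate of size $k$ is removed with conditional probability bounded below in
terms of $D$ and $k$. A finite connected set $W$ with $|\partial W|<\eps|W|$ in
$H'$ would be a candidate infinitely often without being removed, so almost
surely there is none. Hence $H'$ is nonamenable or empty.

Suppose it is empty almost surely. The removed sets are then the clusters of a
finitary percolation. An edge of $H$ between two of them was either deleted at
the start, or was a boundary edge of one of them when that set was removed. Let
each vertex of a removed set $W$ send mass $1/|W|$ to both ends of each of the
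boundary edges that $W$ had when removed. Each vertex sends at most $2\eps$. So
the expected number of edges of $H$ from $\rho$ to other clusters is less than
$\eta/2+2\eps=\eta$, a contradiction.
\end{proof}

\section{Curvature and the Conformal Type}

\subsection{The Gauss--Bonnet formula}

We recall the surface $\cR(M)$ of \cite[\S6]{AHNR18}. A face of finite degree
$k\ge3$ is a regular $k$-gon with unit sides. An infinite face is the upper
half-plane, with vertices at the integers. A face of degree $k\le2$ is made of
$k$ unit equilateral triangles meeting at an added central vertex. Gluing these
pieces gives a flat surface with cone points, which determines the Riemann
surface $\cR(M)$. At a cone point of angle $\theta$, the local coordinate is
$z^{2\pi/\theta}$.

Let $\alpha(e)$ be the angle of the corner $e$, and let
\[
\beta(e)=\alpha(e)-\Big(1-\frac2{\deg(e^\ell)}\Big)\pi .
\]
Then $\beta$ vanishes except on faces of degree $k\le2$. On such a face
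$\alpha=2\pi/3$, and the sum of $\beta$ over the corners is $2\pi-k\pi/3$, the
angle deficit at the added vertex.

\begin{thm}[Theorem~\ref{thm:main}, $\bbK\le0$ and equivalence of (1) and (9)]
\label{thm:GB}
If $\cR(M)$ is almost surely conformally $\C$ or $\C/\Z$, then $\bbK=0$.
Otherwise $\bbK<0$.
\end{thm}

\begin{proof}
The surface $\cR(M)$ is not compact. By uniformization it has a complete
conformal metric $g$ of curvature $-s$, where $s=0$ if it is $\C$ or $\C/\Z$ and
$s=1$ otherwise. By ergodicity $s$ is constant. Away from the cone points, write
$g=e^{2u}|dz|^2$, where $|dz|^2$ is the metric of the polygons. Since $g$ is
unique, up to scale when $s=0$, the vector field $\nabla u$ is determined by $M$.
It is a Borel function of $M$, being the unique solution of Borel conditions.

Away from the cone points we have $\Delta u=se^{2u}$. Since $g$ is smooth in the
local coordinate at a cone point of angle $\theta$, the function $u$ is there the
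sum of $(2\pi/\theta-1)\log|z|$ and a smooth function of that coordinate. Green's
formula therefore shows that, for a bounded region $\Omega$ with no cone point on
its boundary,
\begin{equation}\label{eq:green}
\text{flux of $\nabla u$ out of $\Omega$}
=s\area_g(\Omega)+\sum_{\text{cone points in }\Omega}(2\pi-\theta).
\end{equation}

\emph{A gradient bound.} Suppose that $x$ is the centre of an embedded flat disc
of radius $r$. The inclusion of this disc lifts to a univalent map $\phi$ into
the universal cover, which is $\C$ or the unit disc, and we may take $\phi(x)=0$.
Up to an additive constant, $u=\log|\phi'|-s\log(1-|\phi|^2)$, with the second
term absent when $s=0$. That term has zero gradient at $x$, so Bieberbach's
inequality gives
\begin{equation}\label{eq:grad}
|\nabla u(x)|=|\phi''(x)/\phi'(x)|\le4/r .
\end{equation}
If $x$ is at distance at least $1/4$ from the corners of the polygons, we can
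take $r$ to be an absolute constant $r_0$. Indeed, all angles are at least
$\pi/3$, so a small disc about $x$ meets at most one side of its polygon and
stays away from all other sides of the polygon glued there.

\emph{The fluxes.} Let $C_v$ be the disc of radius $1/4$ about $v\in V$, and let
$C_f$ be the face $f$ with these discs removed. For an oriented edge $e$, let
$a(e)$ be the flux of $\nabla u$ out of $C_{e^-}$ through its boundary arc in the
corner $e$. Let $b(e)$ be the flux across the middle half of $e$, from left to
right. By \eqref{eq:grad}, both are bounded by an absolute constant, and so is
\[
w(e)=b(e)-a(e)-\beta(e).
\]
Applying \eqref{eq:green} to $C_v$, and to $C_f$ for a finite face $f$, gives
\begin{align}
\sum_{e^-=v}w(e)&=\sum_{e^-=v}b(e)-s\area_g(C_v)-\kappa(v),\label{eq:vertex}\\
\sum_{e^\ell=f}w(e)&=s\area_g(C_f).\label{eq:face}
\end{align}
If $e^\ell$ is infinite, place $e$ at $[0,1]$ and apply \eqref{eq:green} to the
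part $\Omega_n$ of $C_{e^\ell}$ in the box $[-\frac12,n-\frac12]\times[0,n]$. On
the top and sides of the box, \eqref{eq:grad} gives
$|\nabla u|\le4/\max(y,r_0)$ at height $y$. Hence
\begin{equation}\label{eq:infface}
\sum_{j=0}^{n-1}w(\tau^je)=s\area_g(\Omega_n)+O(\log n).
\end{equation}
By \eqref{eq:face} and \eqref{eq:infface}, for every $e$ the bounded averages
$w_n(e)=\frac1n\sum_{j<n}w(\tau^je)$ satisfy $\liminf w_n(e)\ge0$, and they tend
to $0$ if $s=0$.

\emph{Mass transport.} For a bounded equivariant function $h$ of oriented edges,
put $\mu(h)=\E\sum_{e^-=\rho}h(e)$. The measure $\mu$ is finite because
$\E[\deg(\rho)]<\infty$. It is invariant under $\tau$ and under reversal, as one
sees by sending mass $h(\tau e)$, or $h(-e)$, from the tail of $e$ to its head.
Since $b(-e)=-b(e)$, we have $\mu(b)=0$. Since $\mu(w)=\mu(w_n)$ for all $n$, we
have $\mu(w)\ge0$, with equality if $s=0$. Taking expectations in
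\eqref{eq:vertex} now yields
\[
\bbK=-s\,\E[\area_g(C_\rho)]-\mu(w),
\]
which is zero if $s=0$ and negative if $s=1$.
\end{proof}

\subsection{Parabolic surfaces}

The random grid in the next proof is borrowed from \cite[\S2]{BS01}.

\begin{prop}[Theorem~\ref{thm:main}, (9) implies (2)]\label{prop:dyadic}
If $\cR(M)$ is almost surely conformally $\C$ or $\C/\Z$, then $(M,\rho)$ is
invariantly amenable.
\end{prop}

\begin{proof}
In the first case, uniformization maps $V$ into $\R^2$. In the second, its
imaginary part maps $V$ into $\R$. In either case we have a function $V\to\R^d$,
defined up to a similarity of $\R^d$, under which bounded sets have finite
preimages.

Take a nested family of cubical grids in $\R^d$ with side lengths $2^{k+U}$,
$k\in\Z$. Here $U$ is uniform on $[0,1]$, the common axes are uniformly random,
and each grid is uniformly translated. The law of the set of all these cubes is
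invariant under similarities, and any two points almost surely lie in a common
cube. Declare two distinct vertices equivalent if they lie in a common cube that
contains at most $n$ vertices. Two cubes are nested or disjoint, so this defines
an equivariant partition into sets of size at most $n$. Any two vertices are
equivalent for all large $n$. The percolations $\omega_n$ formed by the edges
with equivalent ends therefore have $\E[c_{\omega_n}(\rho)]\to0$.
\end{proof}

\subsection{Limits of maps of low genus}

As in \cite[\S4]{AHNR18}, we pass to the limit in Euler's formula.

\begin{prop}[Theorem~\ref{thm:main}, (8) implies (1)]\label{prop:genus}
If $(M,\rho)$ is the Benjamini--Schramm limit of finite maps $M_n$ with
$\genus(M_n)/|V(M_n)|\to0$, then $\bbK=0$.
\end{prop}

\begin{proof}
Given a map $N$, form $N_D$ by deleting all edges that have an end of degree
greater than $D$. We count an isolated vertex as having one face. Let
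$\psi_D(N,v)=\sum_{e^-=v}(1/2-1/\deg(e^\ell))$, computed in $N_D$, and let
$\psi_D(N,v)=-1$ if $v$ is isolated in $N_D$. This function is bounded and is
continuous for the local topology.

If $N$ is finite, then $\sum_v\psi_D(N,v)$ is the number of edges of $N_D$ minus
its number of faces. Deleting an edge changes the number of faces by one, so it
cannot increase this difference. By Euler's formula,
$\sum_v\psi_D(N,v)\le|V(N)|-2+2\genus(N)$. Taking $N=M_n$ and letting
$n\to\infty$ gives $\E[\psi_D(M,\rho)]\le1$. As $D\to\infty$, the variables
$\psi_D(M,\rho)$ converge to $1-\kappa(\rho)/2\pi$ and are dominated by
$\deg(\rho)$. Thus $\bbK\ge0$, and $\bbK=0$ by Theorem~\ref{thm:GB}.
\end{proof}

\section{Vertex Extremal Length}

\subsection{Random paths}

Following \cite{HS95}, the \textbf{vertex extremal length} from $u$ to infinity
is
\[
\VEL(u)=\sup_m\,\inf_\gamma\,\frac{m(\gamma)^2}{\|m\|^2},
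\qquad m(\gamma)=\sum_{v\in\gamma}m(v),
\]
where $m$ ranges over nonzero non-negative elements of $\ell^2(V)$ and $\gamma$
over infinite simple paths from $u$. A graph is \textbf{VEL parabolic} if
$\VEL(u)=\infty$ and \textbf{VEL hyperbolic} otherwise. We use the standard dual
description. Let $\cT_u$ be the convex set of those $t\in\ell^2(V)$ for which
some random infinite simple path $\gamma$ from $u$ has $\P(v\in\gamma)\le t(v)$
for all $v$. Whether $\cT_u$ is empty does not depend on $u$, since we can
prepend a fixed path and erase loops.

\begin{lem}\label{lem:dual}
We have $\VEL(u)<\infty$ if and only if $\cT_u\ne\emptyset$. In this case $\cT_u$
has a unique element $t_u$ of least norm, which is a Borel function of $(M,u)$.
\end{lem}

\begin{proof}
If $t\in\cT_u$, then $\inf_\gamma m(\gamma)\le\langle m,t\rangle$ for every $m$,
so $\VEL(u)\le\|t\|^2$. Conversely, suppose $\VEL(u)<\infty$. Consider the simple
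paths from $u$ stopped on reaching distance $r$, and let $t^r$ be the point of
least norm in the convex hull of their indicator functions. Each such path has
$t^r(\gamma)\ge\|t^r\|^2$, so the choice $m=t^r$ gives $\|t^r\|^2\le\VEL(u)$.
Also, $t^r$ is the vector of hitting probabilities of a random path. By
compactness of the space of paths and Fatou's lemma, every subsequential
pointwise limit $t$ of $t^r$ lies in $\cT_u$ and has $\|t\|^2\le\VEL(u)$. Thus
$t$ has least norm in $\cT_u$. It is unique by convexity, so $t^r\to t$
pointwise, which gives measurability.
\end{proof}

\subsection{Crossings}

Fix $\delta=1/7$. Given probability measures $\nu,\nu'$ on a finite linearly
ordered set, say that $\nu$ \textbf{crosses} $\nu'$ if there are consecutive
intervals $I_1,I_2,I_3$ such that each of
\[
\nu(I_1),\qquad\nu'(I_2),\qquad\nu(I_3),\qquad
\nu'\big((I_1\cup I_2\cup I_3)^c\big)
\]
is at least $\delta$.

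\begin{lem}\label{lem:cross}
Let $\nu_1,\dots,\nu_n$ be probability measures on $\{1,\dots,m\}$ whose atoms
have mass at most $\delta$. If each crosses at most $D$ of the others, then
$n\le(D+1)m$.
\end{lem}

\begin{proof}
We use induction on $m$. If $n=0$, as is forced when $m<7$, there is nothing to
prove. Otherwise let $I$ be a minimal interval such that $\nu_i(I)\ge5\delta$ for
some $i$. By minimality $\nu_j(I)<6\delta$, and hence $\nu_j(I^c)>\delta$, for
every $j$. Let $I_1$ and $I_3$ be the shortest initial and final segments of $I$
with $\nu_i$-mass at least $\delta$. Each has $\nu_i$-mass less than $2\delta$.
So they are disjoint, and the interval $I_2$ between them has
$\nu_i(I_2)>\delta$. In particular $I_2$ contains at least two points.

Discard every $\nu_j$ with $\nu_j(I_2)>\delta$. Each of these is equal to or
crossed by $\nu_i$, so at most $D+1$ are discarded. Now merge $I_2$ into one
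point. The remaining measures still have atoms of mass at most $\delta$, and
merging creates no new crossings. By induction, $n-(D+1)\le(D+1)(m-1)$.
\end{proof}

\begin{thm}[Theorem~\ref{thm:main}, (2) and (9) imply (17)]\label{thm:VEL}
Suppose that $(M,\rho)$ is invariantly amenable and that $\cR(M)$ is almost
surely a plane or a cylinder. Then $M$ is almost surely VEL parabolic.
\end{thm}

\begin{proof}
If not, then by ergodicity the vectors $t_u$ of Lemma~\ref{lem:dual} are almost
surely defined. Call $u$ \emph{good} if $\|t_u\|\le A$, where $A$ is such that
$\rho$ is good with positive probability. Mass transport gives
$\E\sum_{u\text{ good}}t_u(\rho)^2\le A^2$. Hence, as $u$ tends to infinity
through good vertices, $t_u$ tends to zero pointwise. Being bounded in norm, it
also tends to zero weakly. We can therefore choose $D$ so that $\rho$ has
positive probability $p_0$ of being \emph{very good}, where a good vertex $u$ is
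very good if
\[
\langle t_u,t_{u'}\rangle\ge\delta^4/16
\quad\text{for at most $D$ good vertices $u'$.}
\]
Say that $u\in W$ is \emph{deep} in $W$ if it is very good and
$t_u(v)\le\delta/2$ for all $v\notin W$. We claim that every finite connected set
$W$ satisfies
\begin{equation}\label{eq:deep}
\#\{u:u\text{ is deep in }W\}\le(D+1)|\partial W| .
\end{equation}
Given this, every finitary percolation $\omega$ has
$\P(\rho\text{ is deep in }K_\omega(\rho))\le(D+1)\E[c_\omega(\rho)]$. Along the
sequence of Lemma~\ref{lem:exhaust}, the right side tends to $0$. The left side
tends to $p_0$, since $t_\rho$ exceeds $\delta/2$ at only finitely many vertices.
This is a contradiction.

To prove \eqref{eq:deep}, view $\cR(M)$ as a sphere with one or two punctures.
The graph induced on $W$ divides the sphere into open discs, at most two of which
contain a puncture. Every infinite simple path from $W$ enters one of these
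punctured discs, and can do so only along an edge of $\partial W$. For each deep
$u$, take a random path witnessing $t_u\in\cT_u$, and stop it at the first edge
by which it enters a punctured disc. Assign $u$ to a disc $\Delta$ in which this
path ends with probability at least $1/2$, and condition the path to end there.
The conditioned path visits each $v$ with probability at most $2t_u(v)$.

Fix $\Delta$. The edges of $\partial W$ entering it are cyclically ordered around
its boundary, and we cut this order anywhere to make it linear. For $u$ assigned
to $\Delta$, let $\nu_u$ be the law of the last edge of the conditioned path. Its
atoms have mass at most $\delta$, because $u$ is deep.

Suppose that $\nu_u$ crosses $\nu_{u'}$. Sample conditioned paths
$\gamma_1,\gamma_3$ from $u$ and $\gamma_2,\gamma_4$ from $u'$, all
independently. With probability at least $\delta^4$, their last edges are
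distinct and occur around $\Delta$ in the cyclic order $1,2,3,4$. On this event
$\gamma_1\cup\gamma_3$ and $\gamma_2\cup\gamma_4$ share a vertex. Otherwise we
could close them up inside $\Delta$ to obtain two closed curves on the sphere
that cross exactly once. The expected number of shared vertices is at most
$16\langle t_u,t_{u'}\rangle$, so $\langle t_u,t_{u'}\rangle\ge\delta^4/16$.

Each $\nu_u$ thus crosses at most $D$ of the others. By Lemma~\ref{lem:cross},
the number of vertices assigned to $\Delta$ is at most $D+1$ times the number of
edges of $\partial W$ entering $\Delta$. Summing over $\Delta$ gives
\eqref{eq:deep}.
\end{proof}

\subsection{Subgraphs}

The following facts are standard; see \cite{HS95} and \cite[\S3]{AHNR18}.

\begin{prop}[Theorem~\ref{thm:main}, (17) implies (5) and (6), which imply (3)
and (4) respectively]\label{prop:sub}
Let $H$ be a connected subgraph of $M$ that has bounded degree or is a tree. If
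$H$ is nonamenable, then it is transient. If $H$ is transient, then $M$ is VEL
hyperbolic.
\end{prop}

\begin{proof}
In $H$ we have $\sum_{v\in W}\deg(v)\le C|W|+|\partial W|$, where $C$ is the
degree bound, or $C=2$ for a tree. This gives the first claim. If $H$ is
transient, take a random path $\gamma$ in $H$ from a vertex $u$ with
$\sum_e\P(e\in\gamma)^2<\infty$. A vertex $v\ne u$ can be entered by boundedly
many edges; in a tree, only by the edge leading from $v$ towards $u$. Hence
$\sum_v\P(v\in\gamma)^2<\infty$, and Lemma~\ref{lem:dual} applies.
\end{proof}

\subsection{Bounded harmonic functions}

The next proof begins with the entropy method of \cite{KV83,BC12}, arranged so
that the entropy need not be finite. It does not use planarity.

\begin{prop}[Theorem~\ref{thm:main}, (17) implies (10)]\label{prop:liouville}
If $M$ is almost surely VEL parabolic, then almost surely all its bounded
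harmonic functions are constant.
\end{prop}

\begin{proof}
Bias the law of $(M,\rho)$ by $\deg(\rho)$, which does not change the null sets.
Let $X$ be random walk from $\rho$, with transition probabilities $p_n$. Let
$q(v)$ be the conditional probability that $X_1=v$ given $(M,\rho)$ and the tail
$\sigma$-field of $X$. By the Markov property and backward martingale
convergence,
\[
q(v)=\lim_{n\to\infty}\frac{p_1(\rho,v)\,p_{n-1}(v,X_n)}{p_n(\rho,X_n)},
\]
and $q(X_1)>0$ almost surely. Thus the limits
\[
Y_k=\lim_{n\to\infty}\log\frac{p_{n-k}(X_k,X_n)}{p_{n-k+1}(X_{k-1},X_n)},
\qquad k\ge1,
\]
form a stationary sequence of finite random variables, with
$e^{Y_1}=q(X_1)/p_1(\rho,X_1)$. We have
$\E[e^{-Y_1}]=\E\sum_{v:q(v)>0}p_1(\rho,v)\le1$. Since $y>1-e^{-y}$ for $y\ne0$,
either $Y_1=0$ almost surely or $\E[Y_1]\in(0,\infty]$.

Suppose that $\E[Y_1]>0$. Telescoping, and using
$p_n(\rho,X_n)\ge p_k(\rho,X_k)\,p_{n-k}(X_k,X_n)$, we get
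\[
Y_1+\dots+Y_k=\lim_{n\to\infty}\log\frac{p_{n-k}(X_k,X_n)}{p_n(\rho,X_n)}
\le-\log p_k(\rho,X_k).
\]
By the ergodic theorem there are $C,\eps>0$ for which the event
\[
\mathcal A=\{p_k(\rho,X_k)\le Ce^{-\eps k}\text{ for all }k\}
\]
has positive probability. Fix $(M,\rho)$ for which it has positive conditional
probability, and put $h_k(v)=\P(X_k=v,\,\mathcal A\mid M,\rho)$. Then
$h_k\le Ce^{-\eps k}$ and $\sum_vh_k(v)\le1$, so $\|h_k\|^2\le Ce^{-\eps k}$ and
$\sum_kh_k\in\ell^2(V)$. The walk conditioned on $\mathcal A$ therefore visits
each vertex finitely often, and its loop-erasure shows that
$\cT_\rho\ne\emptyset$. This contradicts VEL parabolicity.

Hence $Y_1=0$, that is, $q=p_1(\rho,\cdot)$ almost surely. Fix such an
$(M,\rho)$, let $h$ be bounded and harmonic, and let $L=\lim h(X_n)$, which is
tail measurable. With expectations over the walk only,
\[
p_1(\rho,v)h(v)=\E[L\one(X_1=v)]=\E[L\,q(v)]=p_1(\rho,v)h(\rho).
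\]
So every bounded harmonic function takes the same value at the root as at its
neighbours. By unimodularity this holds at every vertex.
\end{proof}

\section{Spanning Forests}

It remains to deduce (1) from each of (11) and (15), and (15) from each of (3)
and (4). By ergodicity, $M$ either has one end almost surely or has more than one
end almost surely.

We use the description of the minimal spanning forests in \cite[\S3]{LPS}. Give
the edges independent uniform labels $U(e)\in[0,1]$. An edge $e$ belongs to the
\textbf{free} forest $\FMSF$ if its ends lie in distinct clusters of
$\{U<U(e)\}$. It belongs to the \textbf{wired} forest $\WMSF$ if moreover one of
these two clusters is finite. Since $\WMSF\subset\FMSF$, the two laws agree if
and only if the two forests are almost surely equal.

\subsection{One-ended maps}

In a one-ended planar map, one side of each simple cycle contains only finitely
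many vertices. That side consists of finitely many faces, all of finite degree;
we call it the \emph{inside} of the cycle.

Let $\cX$ be the set of all vertices and finite faces of $M$. In place of the
formulas of \cite[\S5]{AHNR18} for the expected degrees of the free forests, we
need only the following inequality.

\begin{lem}\label{lem:match}
Suppose that an equivariant function $T:E\times\cX\to[0,\infty)$ satisfies
$\sum_xT(e,x)\ge1$ for every $e$ and $\sum_eT(e,x)\le1$ for every $x$. Then
$\bbK=0$.
\end{lem}

\begin{proof}
Let each of the two ends of an edge $e$ send mass $T(e,x)/2$ to $x$, and let each
finite face pass on what it receives to its corners in equal shares. The root
sends at least $\deg(\rho)/2$ and receives at most
$1+\sum_{e^-=\rho}1/\deg(e^\ell)$. So $\bbK\ge0$ by \eqref{eq:K}, and $\bbK=0$ by
Theorem~\ref{thm:GB}.
\end{proof}

Let $\ell^2(E)$ be the space of square-summable antisymmetric functions on
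oriented edges. The \textbf{Dirichlet energy} of $h:V\to\R$ is $\|\nabla h\|^2$.
A function of finite energy is harmonic if and only if its gradient is orthogonal
to $\nabla\one_v$ for every $v$. The next proof is a count of von Neumann
dimensions, in the sense of \cite[\S5]{AL07}.

\begin{prop}\label{prop:HD}
If $M$ is one-ended and (11) holds, then $\bbK=0$.
\end{prop}

\begin{proof}
For a vertex $v$ let $\xi_v=\nabla\one_v$, and for a finite face $f$ let $\xi_f$
be the unit flow around its boundary. Rescale those that are nonzero to have norm
$1$. Each edge lies in the support of at most four of these vectors, so
$\one_x\mapsto\xi_x$ extends to a bounded operator $A:\ell^2(\cX)\to\ell^2(E)$.

A vector orthogonal to the range of $A$ sums to zero around each finite face, and
hence around each simple cycle. It is therefore a gradient $\nabla h$, with $h$
harmonic and of finite energy, and so it vanishes by (11). Thus $A$ has dense
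range, and the partial isometry $J$ in its polar decomposition is surjective.
This operator is the strong limit of $A(A^*A+\eps)^{-1/2}$ as $\eps\downarrow0$,
so it is equivariant. Put $T(e,x)=|(J\one_x)(e)|^2$. Then $\sum_xT(e,x)=1$ since
$JJ^*$ is the identity, and $\sum_eT(e,x)=\|J\one_x\|^2\le1$. Apply
Lemma~\ref{lem:match}.
\end{proof}

The first assertion of the next proposition is due to Aldous and Lyons
\cite[\S7]{AL07}.

\begin{prop}\label{prop:MSF}
With any number of ends, $\E[\deg_{\WMSF}(\rho)]=2$. If $M$ is one-ended and (15)
holds, then $\bbK=0$.
\end{prop}

\begin{proof}
For a set of edges $S$, let $\lambda_v(S)$ be the reciprocal of the size of the
cluster of $v$ in $S$, with $1/\infty=0$. Put
\[
T(e,v)=\lambda_v(\{U<U(e)\})-\lambda_v(\{U\le U(e)\}).
\]
The function $\lambda$ sums to $1$ over each finite cluster. So $\sum_vT(e,v)$ is
$1$ if $e$ joins two distinct clusters of $\{U<U(e)\}$, at least one of them
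finite, and is $0$ otherwise. In other words, $\sum_vT(e,v)=\one(e\in\WMSF)$. As
$p$ increases, a finite cluster of $\{U\le p\}$ next changes when $p$ reaches the
least label on its boundary. Hence $\lambda_v$ decreases from $1$ to $0$ through
the jumps $T(e,v)$, and $\sum_eT(e,v)=1$. Mass transport now gives the first
assertion.

Next, do the same for faces, with the order of the labels reversed. A set of
edges $S$ groups the faces into clusters, two faces being joined when they lie on
the two sides of an edge of $S$. Let $\lambda_f(S)$ be the reciprocal of the size
of the cluster of $f$ if this cluster consists of finitely many finite faces, and
$0$ otherwise. Put
\[
T(e,f)=\lambda_f(\{U>U(e)\})-\lambda_f(\{U\ge U(e)\}).
\]
By monotonicity, $T(e,f)\ge0$ and $\sum_eT(e,f)\le1$. If $e\notin\FMSF$, then $e$
has the largest label on some simple cycle. No cluster of faces of $\{U>U(e)\}$
crosses this cycle. Thus $e$ joins two distinct clusters, one of which lies
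inside the cycle, and $\sum_fT(e,f)=1$. Under (15) every edge is in $\WMSF$ or
outside $\FMSF$, so Lemma~\ref{lem:match} applies.
\end{proof}

\subsection{Maps with more than one end}

\begin{prop}\label{prop:ends}
If $M$ has more than one end and $(M,\rho)$ is not invariantly amenable, then
(11) and (15) both fail.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:prune} with $H=M$, and work on the event that $H'$ is
nonempty. Choose a finite set $Z\subset V$ whose removal leaves distinct infinite
components $V_1$ and $V_2$.

Let every vertex divide a unit mass equally among the nearest vertices of $H'$.
If $V_i$ contained only finitely many vertices of $H'$, then all the mass from
$V_i$ would go to a finite set, namely to these vertices and to those nearest to
a vertex of $Z$. This is impossible, as the expected mass received is at most
$1$. So $H'\cap V_i$ is infinite. All components of $H'$ are infinite, so each
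finite component of $H'\cap V_i$ is adjacent to $Z$, and there are finitely many
of these. Hence $H'\cap V_i$ has an infinite component $H_i$. It is joined to the
rest of $H'$ by finitely many edges, so it is nonamenable. Having bounded degree,
it is transient, and it has $p_c<1$.

For every $p<1$ close enough to $1$, with positive probability both $H_i$ contain
infinite open clusters while all edges meeting $Z$ are closed. So (15) fails by
Theorem~\ref{thm:LPS}.

Take a unit flow of finite energy to infinity in $H_1$, subtract one in $H_2$,
and add a unit flow along a path from the second source to the first. The result
is orthogonal to every $\nabla\one_v$ but not to $\nabla\one_{V_1}$. The
component of $\nabla\one_{V_1}$ orthogonal to all the $\nabla\one_v$ is therefore
nonzero. It is a limit of gradients, and hence is the gradient of a harmonic
function of finite energy. So (11) fails.
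\end{proof}

\begin{cor}[Theorem~\ref{thm:main}, (11) and (15) each imply (1)]\label{cor:close}
If (11) or (15) holds, then $\bbK=0$.
\end{cor}

\begin{proof}
If $M$ is one-ended, use Proposition~\ref{prop:HD} or~\ref{prop:MSF}. Otherwise
Proposition~\ref{prop:ends} gives (2), which implies (1) by
Corollary~\ref{cor:BS} and Proposition~\ref{prop:genus}.
\end{proof}

\subsection{Nonamenable subtrees}

\begin{prop}[Theorem~\ref{thm:main}, (3) and (4) each imply (15)]\label{prop:tree}
If (15) fails, then with positive probability $M$ contains a nonamenable tree of
bounded degree.
\end{prop}

\begin{proof}
The free forest strictly contains the wired forest with positive probability. By
Proposition~\ref{prop:MSF}, $\E[\deg_{\FMSF}(\rho)]=2+\eta$ for some $\eta>0$. A
forest has fewer than $|W|$ edges within any finite nonempty set $W$. So for
every finitary $\omega$, jointly unimodular with $\FMSF$, the expected number of
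edges of $\FMSF$ from $\rho$ to $K_\omega(\rho)$ is at most $2$, and the expected
number to its complement is at least $\eta$. Apply Lemma~\ref{lem:prune} with
$H=\FMSF$, and take a component of $H'$.
\end{proof}

All the implications displayed in the introduction are now established, and
Theorem~\ref{thm:main} is proved.

\end{document}
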